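\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\vp}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\kg}{\mathfrak{k}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\zg}{\mathfrak{z}}
\newcommand{\lca}{\mathcal{L}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
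\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{The optimal Ricci pinching of homogeneous closed $G_2$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every homogeneous closed $G_2$-structure is shown to satisfy $\scal^2\leq\frac{81}{17}|\Ric|^2$. The constant is optimal: in the presence of torsion, equality holds for exactly one structure up to equivalence and scaling, a shrinking Laplacian soliton on a solvable Lie group. This solves a problem posed by Lauret.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A positive $3$-form $\vp$ on a $7$-manifold $M$, also known as a $G_2$-{\it structure}, endows $M$ with a Riemannian metric $g$ and an orientation. When $\vp$ is closed, the only obstruction for it to be parallel is the {\it torsion form} $\tau=-\ast d\ast\vp$, and the scalar curvature is $\scal=-\frac12|\tau|^2$. It is natural to ask how close to Einstein the metric can be if $\tau\ne0$. For compact $M$, the answer was given by Bryant in \cite[Corollary 3]{B}:
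\begin{equation}\label{bryant}
\int_M\scal^2\ast1\leq 3\int_M|\Ric|^2\ast1.
\end{equation}
Equality is equivalent to a pointwise equation, whose solutions are called {\it extremally Ricci pinched} (ERP). The left-invariant ones were classified by Lauret and Nicolini in \cite{LN1,LN2}, and the homogeneous ones by Ball in \cite{Ba}.

We are concerned here with the same question for {\it homogeneous} closed $G_2$-structures, meaning that $M$ is connected and the group $\Aut(M,\vp)$ of diffeomorphisms preserving $\vp$ is transitive. If $\tau\neq0$, then
$$
F(\vp):=\frac{\scal^2}{|\Ric|^2}
$$
is a scale invariant number in $(0,7]$, which equals $7$ precisely for Einstein metrics. The following was known about it:

\begin{enumerate}[{\small $\bullet$} ]
\item $F<7$ by \cite{FFM,AL}. Values close to $7$ are also excluded by the work of Payne \cite{P}, who proved that the Ricci curvature of a complete closed $G_2$-structure cannot be pinched too near a negative constant.

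\item Bryant's argument still gives $F\leq3$ if the transitive group is unimodular, but the bound fails in general. Lauret found in \cite{L2} a curve of Laplacian solitons on solvable Lie groups along which $F$ climbs to $\frac{81}{17}\approx4.76$.

\item The functional $F$ was studied on solvmanifolds in \cite{L3}, where the problem of finding its supremum and its extremal points is raised. As far as we know, no value above $\frac{81}{17}$ had been found, and no upper bound near it had been proved, even for solvable Lie groups.
\end{enumerate}

We solve this problem in the class of all homogeneous spaces. Consider the positive $3$-form
\begin{equation}\label{phi}
\vp=\omega\wedge e^7+\rho,\qquad \omega:=e^{12}+e^{34}+e^{56},\qquad \rho:=e^{135}-e^{146}-e^{236}-e^{245},
\end{equation}
and let $S_0$ be the simply connected Lie group with structure equations
\begin{equation}\label{S0}
\begin{gathered}
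de^7=0,\qquad de^i=-\tfrac12e^{i7},\quad i=1,\dots,4,\\
de^5=-e^{57}-2(e^{14}+e^{23}),\qquad de^6=-e^{67}-2(e^{13}-e^{24}).
\end{gathered}
\end{equation}
Two $G_2$-structures are {\it equivalent} if one is the pull-back of the other by a diffeomorphism.

\begin{theorem}\label{main}
Any homogeneous closed $G_2$-structure satisfies
$$
\scal^2\leq\tfrac{81}{17}\,|\Ric|^2.
$$
If $\tau\ne0$, then equality holds if and only if the structure is equivalent, up to scaling, to $(S_0,\vp)$.
\end{theorem}

The theorem is the combination of Example \ref{ex} and Propositions \ref{unimod}, \ref{case1} and \ref{case2}. Some features of the result and its proof are listed next:

\begin{enumerate}[{\small $\bullet$} ]
\item The maximizer $(S_0,\vp)$ is the shrinking Laplacian soliton at the top of Lauret's curve. Its nilradical is the complex Heisenberg algebra.

\item If $F\geq\frac{729}{154}$, then the structure is already forced to be left-invariant on a one-dimensional extension of a nilpotent Lie group.

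\item In the non-unimodular case, the orbits of the unimodular kernel are hypersurfaces whose mean curvature $H$ and shape operator $A$ satisfy the sharp estimate $H^2\leq\frac{16}{3}|A|^2$ (see Corollary \ref{weights-cor}). For a general homogeneous metric the best constant is $6$.
\end{enumerate}

Our method bears some resemblance to that of \cite{LN2}. There, the Lie bracket is replaced by the operators $\theta(\ad e_i)$ it induces on forms, where $e_7$ is normal to a unimodular ideal, and the Jacobi identity is evaluated on a few distinguished forms, starting with $\tau$. In the ERP setting this relies on a strong structure theorem, which is not available here. The operator $\theta(\ad e_7)$, however, exists on every non-unimodular homogeneous space, and it turns out to be enough. By applying it to $\tau$ we obtain in Section \ref{ricci} a one-parameter family of lower bounds for $|\Ric|^2$. By applying it to $\vp$ we obtain in Section \ref{weights} constraints on its eigenvalues. Two choices of the parameter then finish the proof in Sections \ref{sec1} and \ref{sec2}.

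The use of $d(\tau^3)$ is due to Bryant, and it is also the starting point of \cite{P}. The interplay between a derivation and a closed $G_2$-structure on a codimension-one extension was exploited, for other purposes, by Freibert and Salamon in \cite{FS}.

\section{Preliminaries}\label{preli}

\subsection{Linear algebra}
A basis $\{e_i\}$ in which $\vp$ is given by \eqref{phi} is called {\it adapted}. It is orthonormal and oriented, and $e_7$ can be any unit vector. We set $\psi:=\ast\vp$ and $\vol:=\ast1$, so that $\omega=\iota_{e_7}\vp$ and $\ast\omega=e^7\wedge\psi$. The stabilizer $\mathrm{SU}(3)$ of $e_7$ in $G_2$ preserves the complex structure $J$ on $V:=e_7^\perp$ defined by $\omega$, and it is transitive on the unit sphere of $V$. Since $\iota_{e_1}\rho=e^{35}-e^{46}$, it follows that
\begin{equation}\label{definite}
\Ker(\iota_v\rho|_V)=\spann\{v,Jv\},\qquad \iota_v\rho\wedge\rho\neq0,\qquad\text{for all } 0\neq v\in V.
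\end{equation}

The forms $e^{i_1\dots i_k}$ have norm one, and $\la E,E'\ra:=\tr E^tE'$ for endomorphisms. Symmetric endomorphisms are identified with bilinear forms, and $E_{ij}:=\la Ee_i,e_j\ra$. Endomorphisms act on forms by
$$
\theta(E)\alpha:=-\alpha(E\cdot,\dots,\cdot)-\dots-\alpha(\cdot,\dots,E\cdot).
$$
Given $2$-forms $\alpha,\beta$, let $\alpha\odot\beta$ be the symmetric endomorphism with quadratic form $X\mapsto\la\iota_X\alpha,\iota_X\beta\ra$. Equivalently,
\begin{equation}\label{odot}
\la\alpha\odot\beta,E\ra=-\la\theta(E)\alpha,\beta\ra=-\la\alpha,\theta(E)\beta\ra,\qquad\text{for all symmetric } E.
\end{equation}

The space $\Lambda^2_{14}$ consists of the $2$-forms $\tau$ orthogonal to every $\iota_X\vp$. They satisfy $\tau\wedge\psi=0$ and $\tau\wedge\vp=-\ast\tau$. To such a $\tau$ and the unit vector $e_7$ we attach
\begin{equation}\label{data}
\begin{gathered}
W:=\tau\odot\tau,\qquad P:=\omega\odot\tau,\qquad \xi:=\iota_{e_7}\tau,\\
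u:=|\tau|^2,\qquad z:=|\xi|^2,\qquad p:=\tfrac16\ast(e^7\wedge\tau^3).
\end{gathered}
\end{equation}

\begin{lemma}\label{alg}
The following holds for any $\tau\in\Lambda^2_{14}$.
\begin{itemize}
\item[(i)] $\tr W=2u$, $|W|^2=u^2$ and $W_{77}=z$.
\item[(ii)] $\tr P=P_{77}=0$, $|P|^2=2u-\frac52z$ and $\la W,P\ra=6p$.
\item[(iii)] $54p^2\leq u^3$.
\item[(iv)] $\tau^2\wedge\theta(E)\vp=(u\tr E-2\la E,W\ra)\vol$ for any symmetric $E$.
\end{itemize}
\end{lemma}

\begin{proof}
As $\Lambda^2_{14}\simeq\ggo_2$, there is a second adapted basis $\{f_i\}$ such that $\tau=\sum a_i\omega_i$, where $\omega_i:=f^{2i-1}\wedge f^{2i}$ and $a_1+a_2+a_3=0$. For $\{i,j,k\}=\{1,2,3\}$ one has
$$
a_ja_k=a_i^2-\tfrac u2,\qquad \sum a_i^3=3a_1a_2a_3,\qquad \sum a_i^4=\tfrac12u^2,\qquad 54(a_1a_2a_3)^2\leq u^3.
$$
In this basis, $W=\Diag(a_1^2,a_1^2,a_2^2,a_2^2,a_3^2,a_3^2,0)$ and $p=a_1a_2a_3\la e_7,f_7\ra$, which gives (i) and (iii). Since $\la\omega,\omega_i\ra=\la e_7,f_7\ra$, we also get
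$$
\la W,P\ra=-\la\omega,\theta(W)\tau\ra=2\sum a_i^3\la\omega,\omega_i\ra=6p.
$$
Let $E_i$ be the trace of the block of $E$ on the plane of $\omega_i$. The coefficient of $\omega_i\wedge f^7$ in $\theta(E)\vp$ is $-E_i-\la Ef_7,f_7\ra$. Hence the left-hand side of (iv) is $-2\sum_i(a_i^2-\frac u2)(E_i+\la Ef_7,f_7\ra)\vol$, and (iv) follows.

Clearly $P_{77}=0$ and $\tr P=2\la\omega,\tau\ra=0$. Write $\tau=\sigma+\iota_Z\rho+e^7\wedge\xi$, with $\sigma$ of type $(1,1)$ on $V$ and $Z\in V$. The condition $\tau\perp\iota_Y\vp$ for $Y\in V$ reads $2\la Z,Y\ra=\la\xi,\iota_Y\omega\ra$. Thus $|\iota_Z\rho|^2=\frac12z$ and $|\sigma|^2=u-\frac32z$. Now $\omega\odot\sigma$ is supported on $V$ and has squared norm $2|\sigma|^2$, while $\omega\odot\iota_Z\rho=0$. The quadratic form of $\omega\odot(e^7\wedge\xi)$ is $e^7(X)\la\iota_X\omega,\xi\ra$, so this summand is orthogonal to the first and has squared norm $\frac12z$. Therefore $|P|^2=2u-\frac52z$.
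\end{proof}

\subsection{Closed $G_2$-structures}
If $d\vp=0$, then $\tau$ takes values in $\Lambda^2_{14}$ and
\begin{gather}
d\psi=\tau\wedge\vp=-\ast\tau,\qquad \nabla_X\psi=\tfrac12\,\iota_X\tau\wedge\vp,\qquad \scal=-\tfrac12u,\label{closed}\\
d\tau=\theta(Q)\vp,\qquad\text{where}\quad Q:=\Ric+\tfrac16uI-\tfrac12W.\label{Q}
\end{gather}
These formulas are due to Bryant \cite[Section 4.6]{B}. See \cite[Section 2]{LW} for $\nabla\psi$ and \cite[Section 2]{L1} for the form \eqref{Q} of the Ricci formula. Note that $d\ast\tau=0$ and $\tr Q=-\frac13u$.

\subsection{Homogeneous spaces}
From now on, $(M,\vp)$ is a homogeneous closed $G_2$-structure with $\tau\neq0$; if $\tau=0$, then $\Ric=0$ and there is nothing to prove. We write $M=G/K$, where $G$ is the identity component of $\Aut(M,\vp)$ and $K$ is compact. Invariant functions, such as $u$, are constant.

An invariant vector field is represented by an $\Ad(K)$-fixed vector $Y\in\ggo$, and its Lie derivative on invariant tensors is $\lca_Y=\theta(\ad Y|_{\ggo/\kg})$. In particular $\dive Y=\chi(Y)$, where $\chi:=-\tr\ad$. The functional $\chi$ is $\Ad(G)$-invariant and vanishes on $\kg+[\ggo,\ggo]$, so it defines a closed invariant $1$-form on $M$. Any invariant $6$-form is some $\iota_Y\vol$, hence
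\begin{equation}\label{stokes}
d\beta=\chi\wedge\beta,\qquad\text{for every invariant $6$-form }\beta.
\end{equation}

If $\chi\neq0$, we write $\chi=He^7$, where $H>0$ and $e^7$ is dual to an invariant unit vector field $e_7$, also viewed as an $\Ad(K)$-fixed element of $\ggo$. The objects in \eqref{data} will always refer to this $e_7$. The ideal $\hg:=\Ker\chi$ contains $\kg$, and $V=\hg/\kg$. Let
$$
D:=-\ad e_7|_{\ggo/\kg},\qquad A:=\nabla e_7,\qquad r:=|A|^2.
$$
Both $D$ and $A$ preserve $V$ and kill $e_7$. Since $de^7=0$, the operator $A$ is symmetric and $2A=\lca_{e_7}g$. Thus
\begin{equation}\label{lie}
A=\tfrac12(D+D^t),\qquad \tr A=H,\qquad \lca_{e_7}=-\theta(D)=\nabla_{e_7}-\theta(A)
\end{equation}
on invariant forms.

\begin{example}\label{ex} (See \cite{L2}.)
On $S_0$, put $\omega':=e^{12}+e^{34}$. It follows from \eqref{S0} that
$$
d\vp=0,\qquad d\psi=-6e^{12347}+3\,\omega'\wedge e^{567},\qquad \tau=6e^{56}-3\omega',
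$$
and
$$
d\tau=12e^{567}-3\,\omega'\wedge e^7+12\rho=-18\vp+15\lca_{e_7}\vp.
$$
So $(S_0,\vp)$ is a shrinking Laplacian soliton. From \eqref{Q} we get
$$
\Ric=\Diag(-6,-6,-6,-6,0,0,-3).
$$
Hence $\scal=-27$, $|\Ric|^2=153$ and $F=\frac{81}{17}$. Here $u=p=54$, $z=0$, $H=4$ and $r=3$.
\end{example}

\section{Ricci identities}\label{ricci}

We start with the known unimodular case, whose proof will be needed anyway. By \eqref{Q} and Lemma \ref{alg},
$$
d(\tau^3)=3\tau^2\wedge\theta(Q)\vp=3\big(u\tr Q-2\la Q,W\ra\big)\vol=-6\la\Ric,W\ra\vol.
$$
Together with \eqref{stokes}, this gives
\begin{equation}\label{tau3}
\la\Ric,W\ra=-\tfrac16\ast(\chi\wedge\tau^3).
\end{equation}

\begin{proposition}\label{unimod}
If $\chi=0$, then $F\leq3$.
\end{proposition}

\begin{proof}
We have $\scal=\la\Ric,I-\frac2uW\ra$ by \eqref{tau3}, and $|I-\frac2uW|^2=3$.
\end{proof}

In the rest of the paper we assume that $\chi\neq0$.

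\begin{proposition}\label{ident}
The following identities hold:
\begin{itemize}
\item[(i)] $\Ric_{77}=-r$ and $\la\Ric,A\ra=-Hr$.
\item[(ii)] $\la\Ric,W\ra=-Hp$.
\item[(iii)] $\la\Ric,P\ra+\la A,W\ra=3p+Hz$.
\item[(iv)] $\la A,P\ra=2r-\frac12z$.
\end{itemize}
\end{proposition}

\begin{proof}
The first identity in (i) is the Bochner formula for the harmonic $1$-form $e^7$ of constant length. Since $\scal$ is constant, $\Ric$ is divergence free, and so
$$
\la\Ric,A\ra=\dive(\Ric e_7)=\chi(\Ric e_7)=-Hr.
$$
Part (ii) is \eqref{tau3}.

To prove the rest, we compute $\iota_{e_7}d\tau$ from \eqref{Q} on one hand, and from Cartan's formula and \eqref{lie} on the other:
\begin{equation}\label{cartan}
\theta(Q)\omega-\iota_{Qe_7}\vp=\nabla_{e_7}\tau-\theta(A)\tau-d\xi.
\end{equation}
We first pair \eqref{cartan} with $\tau$. By \eqref{odot} and Lemma \ref{alg}, the left-hand side gives $-\la Q,P\ra=3p-\la\Ric,P\ra$. On the right, $\la\nabla_{e_7}\tau,\tau\ra=0$ and $-\la\theta(A)\tau,\tau\ra=\la A,W\ra$, while by \eqref{stokes},
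$$
\la d\xi,\tau\ra\vol=d(\xi\wedge\ast\tau)=He^7\wedge\xi\wedge\ast\tau=Hz\vol.
$$
This proves (iii).

We next pair \eqref{cartan} with $\omega$. Since $\omega\odot\omega$ is the projection onto $V$ and $\la\iota_X\vp,\omega\ra=3e^7(X)$, the left-hand side gives
$$
-\tr Q-2Q_{77}=\tfrac13u-2\big(-r+\tfrac16u-\tfrac12z\big)=2r+z.
$$
On the right, $-\la\theta(A)\tau,\omega\ra=\la A,P\ra$. By differentiating $\tau\wedge\psi=0$ and using \eqref{closed}, we find that $\nabla_{e_7}\tau\wedge\psi=\frac12\xi\wedge\ast\tau$, whence
$$
\la\nabla_{e_7}\tau,\omega\ra\vol=e^7\wedge\nabla_{e_7}\tau\wedge\psi=\tfrac12z\vol.
$$
Finally, $\xi\wedge e^7\wedge\psi$ is closed by \eqref{stokes}, so
$$
\la d\xi,\omega\ra\vol=d\xi\wedge e^7\wedge\psi=-\xi\wedge e^7\wedge d\psi=\xi\wedge e^7\wedge\ast\tau=-z\vol.
$$
Therefore $2r+z=\la A,P\ra+\frac32z$, which is (iv).
\end{proof}

We now scale $\vp$, once and for all, so that
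$$
u=54,\qquad\text{that is,}\qquad \scal=-27.
$$
The inequality in Theorem \ref{main} then becomes $|\Ric|^2\geq153$, and Lemma \ref{alg}, (iii) says that $|p|\leq54$.

\begin{corollary}\label{estimate}
For every $y\in\RR$,
\begin{align*}
|\Ric|^2\geq{}&\tfrac{513}{2}-15r+\tfrac76r^2-15yH+\tfrac73yHr+\tfrac16y^2H^2-3y^2-\tfrac13y^2r\\
&+\tfrac13(2y-H)p+\gamma z+\tfrac{7}{216}z^2,
\end{align*}
where $\gamma:=\frac{7}{18}(r+yH)-\frac{7}{72}y^2-\frac52$.
\end{corollary}

\begin{proof}
Consider $T:=\frac16W+\frac y6P-yA$. The coefficients are chosen so that the quantity $\la A,W\ra$, which we do not control, cancels out. Indeed, by Proposition \ref{ident} and Lemma \ref{alg},
\begin{align*}
2\la\Ric,T\ra&=-\tfrac13Hp+yp+\tfrac13yHz+2yHr-\tfrac y3\la A,W\ra,\\
|T|^2&=81+3y^2+\tfrac13y^2r+\tfrac{7}{72}y^2z+\tfrac13yp-\tfrac y3\la A,W\ra.
\end{align*}
The operator $E:=\Ric-T$ has $E_{77}=-r-\frac z6$ and $\tr E=yH-45$. Thus
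$$
|E|^2\geq E_{77}^2+\tfrac16(\tr E-E_{77})^2=\big(r+\tfrac z6\big)^2+\tfrac16\big(45-yH-r-\tfrac z6\big)^2.
$$
It only remains to expand $|\Ric|^2=2\la\Ric,T\ra-|T|^2+|E|^2$.
\end{proof}

\section{Weights}\label{weights}

Let $\lambda_1\leq\dots\leq\lambda_6$ be the real parts of the eigenvalues of $D|_V$, which will be called {\it weights}. We write $V=\bigoplus V_w$, where $V_w$ is the real subspace corresponding to the generalized eigenspaces of weight $w$, and we set
$$
m:=\lambda_5+\lambda_6.
$$
Note that $\sum\lambda_i=H$, so $m>0$. By putting $D$ in triangular form with respect to a unitary basis, one sees that
\begin{equation}\label{schur}
\sum\lambda_i^2\leq r,\qquad\text{with equality if and only if $D$ is normal.}
\end{equation}

\begin{lemma}\label{top}
If $a+b+c>m$, then $\rho(V_a,V_b,V_c)=0$. Moreover, $m\geq\frac12H$.
\end{lemma}

\begin{proof}
The operator $\lca_{e_7}=-\theta(D)$ on the finite-dimensional space of invariant forms commutes with $\iota_{e_7}$ and with $d$; the latter is the Jacobi identity. Decompose $\vp=\sum\vp_w$ according to the real parts $w$ of its eigenvalues. Each $\vp_w$ is then closed, so $\lca_{e_7}\vp_w=d\iota_{e_7}\vp_w$. If $w>m$, then $\iota_{e_7}\vp_w=0$, because $m$ is the largest weight on $\Lambda^2V^*$. Since $w\neq0$, it follows that $\vp_w=0$. This is the first assertion.

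Now take a basis of $V$ with $v_i\in V_{\lambda_i}$. By \eqref{definite}, the $5$-form $\iota_{v_6}\rho\wedge\rho$ is nonzero on some five of the $v_i$. The sum of their weights is at least $H-\lambda_6$, and it is at most $(m-\lambda_6)+m$ by the first assertion. Hence $H\leq2m$.
\end{proof}

\begin{corollary}\label{weights-cor}
\begin{itemize}
\item[(i)] $r\geq\frac{3}{16}H^2$. If equality holds, then $D$ is normal and its weights are $\frac H8(1,1,1,1,2,2)$.
\item[(ii)] If $\lambda_1\leq0$, then $r\geq\frac{5}{24}H^2$.
\end{itemize}
\end{corollary}

\begin{proof}
The inner product of $(\lambda_1,\dots,\lambda_6)$ with $(1,1,1,1,2,2)$ is $H+m\geq\frac32H$. If $\lambda_1\leq0$, its inner product with $(0,2,2,2,3,3)$ is $2H-2\lambda_1+m\geq\frac52H$. These two vectors have squared norms $12$ and $30$. Both parts now follow from \eqref{schur} and the Cauchy--Schwarz inequality.
\end{proof}

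\section{Case $5H^2\leq24r$}\label{sec1}

In this case, Corollary \ref{estimate} alone gives a strict inequality.

\begin{proposition}\label{case1}
If $5H^2\leq24r$, then $|\Ric|^2>154$.
\end{proposition}

\begin{proof}
Put $x:=H^2$ and take $y=\frac12H$ in Corollary \ref{estimate}, so that $p$ disappears:
$$
|\Ric|^2\geq\tfrac{513}{2}-15r+\tfrac76r^2-\tfrac{33}{4}x+\tfrac{13}{12}xr+\tfrac{1}{24}x^2+\big(\tfrac{7}{18}r+\tfrac{49}{288}x-\tfrac52\big)z+\tfrac{7}{216}z^2.
$$
By hypothesis $r=\frac{5}{24}x+\delta$ with $\delta\geq0$, and the right-hand side equals
$$
f(x)+\big(\tfrac{113}{72}x-15\big)\delta+\tfrac76\delta^2+\big(\tfrac{7}{18}\delta+\tfrac{217}{864}x-\tfrac52\big)z+\tfrac{7}{216}z^2,
$$
where
$$
f(x):=\tfrac{513}{2}-\tfrac{91}{8}x+\tfrac{1099}{3456}x^2\geq\tfrac{24300}{157}>154.
$$
Since $\frac{113}{72}>\frac32$, $\frac{217}{864}>\frac14$ and $\delta,z\geq0$, we arrive at
$$
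|\Ric|^2\geq f(x)+(x-10)\big(\tfrac32\delta+\tfrac14z\big)+\tfrac76\delta^2+\tfrac{7}{216}z^2.
$$
This settles the case $x\geq10$. If $x<10$, then minimizing in $\delta$ and $z$ gives
$$
|\Ric|^2\geq f(x)-\tfrac{27}{28}(10-x)^2\geq f(x)-(10-x)^2.
$$
The last function is concave on $[0,10]$, and its values at the endpoints, $\frac{313}{2}$ and $f(10)$, are both greater than $154$.
\end{proof}

\section{Case $5H^2>24r$}\label{sec2}

By Corollary \ref{weights-cor}, (ii), all the weights are positive in this case. We first derive some structural consequences of this.

The derivation $-\ad e_7$ of $\hg$ vanishes on $\kg$ and induces $D$ on $\hg/\kg$. Hence $\hg=\kg\oplus\ngo$, where $\ngo$ is the sum of its generalized eigenspaces of positive weight. We identify $\ngo$ with $V$. Since $[V_a,V_b]\subset V_{a+b}$, the subspace $\ngo$ is a nilpotent subalgebra, and $\sg:=\RR e_7\oplus\ngo$ is a solvable subalgebra complementary to $\kg$. Let $S=\RR\ltimes N$ be the simply connected Lie group of $\sg$. The orbit map $S\to M$ is a local isometry for a left-invariant, hence complete, metric on $S$, so it is a covering map.

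This map is in fact a diffeomorphism. Suppose that $s=\exp(X)\exp(te_7)$, with $X\in\ngo$, is sent into $K$. Then $\Ad(s)|_\sg$ is semisimple with eigenvalues of modulus one. Its eigenvalues on $\ngo$ are those of $e^{-tD}$, so $t=0$. Thus $\Ad(s)|_\sg$ is also unipotent, which forces $[X,e_7]=0$, and so $X=0$. We may therefore regard $\vp$ as a left-invariant structure on $S$, and \eqref{stokes} holds for left-invariant forms.

\begin{lemma}\label{Hbound}
There is an adapted basis in which $\zg:=\spann\{e_5,e_6\}$ is the sum of the $V_w$ with $w\geq\lambda_5$, and
$$
\tau(e_5,e_6)=H+m.
$$
Consequently $H\leq4$, and if $H=4$, then $\tau=6e^{56}-3(e^{12}+e^{34})$.
\end{lemma}

\begin{proof}
Let $\zg:=\bigoplus_{w\geq\lambda_5}V_w$ and take $0\neq v\in V_{\lambda_6}$. As all weights are positive, $\rho(v,\zg,V)=0$ by Lemma \ref{top}. Since $\dim\zg\geq2$, it follows from \eqref{definite} that $\zg=\spann\{v,Jv\}$. So we can choose the adapted basis with $\zg=\spann\{e_5,e_6\}$. Positivity of the weights also implies that $\zg$ is an ideal of $\sg$, and $\tr D|_\zg=m$.

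Put $a:=\tau(e_5,e_6)$ and $\omega':=e^{12}+e^{34}$. We have $\la\tau,\omega'\ra=-a$, because $\tau\perp\omega$. By \eqref{closed} and \eqref{stokes},
$$
a\vol=\omega'\wedge d\psi=d(\omega'\wedge\psi)-d\omega'\wedge\psi=\big(2H-\la d\omega',\vp\ra\big)\vol.
$$
Since $\zg$ is an ideal, $d\omega'$ involves neither $e^5$ nor $e^6$, whereas each monomial of $\vp-\omega'\wedge e^7$ contains one of them. Hence
$$
\la d\omega',\vp\ra=\la\iota_{e_7}d\omega',\omega'\ra=-\la\theta(D)\omega',\omega'\ra=D_{11}+\dots+D_{44}=H-m.
$$
Thus $a=H+m$, and $a\geq\frac32H$ by Lemma \ref{top}. On the other hand, $\la\tau,\omega'\ra=-a$ gives $54=u\geq\frac32a^2$, with equality only if $\tau=ae^{56}-\frac a2\omega'$. So $a\leq6$, and the last assertion follows.
\end{proof}

\begin{proposition}\label{case2}
If $5H^2>24r$, then $|\Ric|^2\geq153$, and equality implies that $(M,\vp)$ is equivalent to $(S_0,\vp)$.
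\end{proposition}

\begin{proof}
By Lemma \ref{Hbound} and Corollary \ref{weights-cor}, (i), we can write
$$
H^2=16(1-q),\qquad r=3(1-q)+\delta,\qquad 0\leq q<1,\quad \delta\geq0.
$$
The hypothesis gives $\delta<\frac{1}{48}H^2\leq\frac13$. This time we take $y=\frac38H$ in Corollary \ref{estimate}. Since $p\leq54$ and $H=4\sqrt{1-q}\leq4-2q$,
$$
\tfrac13(2y-H)p=-\tfrac{1}{12}Hp\geq-18+9q.
$$
Moreover,
$$
\gamma=\tfrac{105}{32}(1-q)+\tfrac{7}{18}\delta-\tfrac52\geq-\tfrac52q,\qquad\text{so}\qquad \gamma z+\tfrac{7}{216}z^2\geq-\tfrac{675}{14}q^2.
$$
The remaining terms in Corollary \ref{estimate} add up to
\begin{multline*}
\tfrac{513}{2}-15r+\tfrac76r^2-\tfrac{387}{64}H^2+\tfrac{53}{64}H^2r+\tfrac{3}{128}H^4\\
=171+\tfrac{117}{4}q+\tfrac{225}{4}q^2+\big(\tfrac{21}{4}-\tfrac{81}{4}q\big)\delta+\tfrac76\delta^2.
\end{multline*}
Using that $\frac{225}{4}>\frac{675}{14}$ and $\frac{81}{4}q\delta\leq\frac{27}{4}q$, we conclude that
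$$
|\Ric|^2\geq153+\tfrac{63}{2}q+\tfrac{21}{4}\delta\geq153.
$$

Assume now that $|\Ric|^2=153$. Then $q=\delta=0$, that is, $H=4$ and $r=3$. By Corollary \ref{weights-cor}, (i), $D$ is normal with weights $(\frac12,\frac12,\frac12,\frac12,1,1)$. In the basis of Lemma \ref{Hbound} we therefore have
$$
A=\Diag(\tfrac12,\tfrac12,\tfrac12,\tfrac12,1,1,0),\qquad [\ngo,\ngo]\subset\zg,\qquad[\ngo,\zg]=0.
$$
The same lemma gives $\xi=0$, so $\nabla_{e_7}\psi=0$ by \eqref{closed}, and thus $\nabla_{e_7}\vp=0$. It follows from \eqref{lie} that $\theta(D)\vp=\theta(A)\vp$, that is,
\begin{equation}\label{eigen}
\lca_{e_7}\omega=\omega'+2e^{56},\qquad \lca_{e_7}\rho=2\rho.
\end{equation}
As $D$ preserves $\zg$ and $\zg^\perp$, both $\omega'$ and $e^{56}$ are eigenvectors of $\lca_{e_7}$, with eigenvalues $1$ and $2$.

Let $d_\ngo$ be the differential of $\ngo$, which kills $e^1,\dots,e^4$. Restricting $d\omega=\lca_{e_7}\vp$ to $\ngo$ we obtain $d_\ngo e^{56}=2\rho$. Since $d_\ngo e^5$ and $d_\ngo e^6$ only involve $e^1,\dots,e^4$, this means that
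$$
d_\ngo e^5=-2(e^{14}+e^{23}),\qquad d_\ngo e^6=-2(e^{13}-e^{24}).
$$
So $\ngo$, together with its basis, is the nilradical in \eqref{S0}. Finally, by \eqref{eigen}, the diffeomorphism $\RR\times N\to S$, $(t,n)\mapsto n\exp(te_7)$, pulls $\vp$ back to
$$
\big(\exp(t)\,\omega'+\exp(2t)\,e^{56}\big)\wedge dt+\exp(2t)\,\rho,
$$
where $\omega'$, $e^{56}$ and $\rho$ are now left-invariant forms on $N$. The same expression is obtained from $(S_0,\vp)$, so the two structures are equivalent. This proves the proposition, and with it Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{MMM}

\bibitem[AL]{AL} {\sc R. Arroyo, R. Lafuente}, The Alekseevskii conjecture in low dimensions, {\it Math. Annalen} {\bf 367} (2017), 283--309.

\bibitem[Ba]{Ba} {\sc G. Ball}, Quadratic closed $G_2$-structures, {\it J. London Math. Soc.} {\bf 107} (2023), arXiv:2006.14155.

\bibitem[B]{B} {\sc R. Bryant}, Some remarks on $G_2$-structures, Proc. G\"okova Geometry-Topology Conference (2005), 75--109.

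\bibitem[FFM]{FFM} {\sc M. Fern\'andez, A. Fino, V. Manero}, $G_2$-structures on Einstein solvmanifolds, {\it Asian J. Math.} {\bf 19} (2015), 321--342.

\bibitem[FS]{FS} {\sc M. Freibert, S. Salamon}, Closed $G_2$-eigenforms and exact $G_2$-structures, {\it Rev. Mat. Iberoam.} {\bf 38} (2022).

\bibitem[L1]{L1} {\sc J. Lauret}, Laplacian flow of homogeneous $G_2$-structures and its solitons, {\it Proc. London Math. Soc.} {\bf 114} (2017), 527--560.

\bibitem[L2]{L2} {\sc J. Lauret}, Laplacian solitons: Questions and homogeneous examples, {\it Diff. Geom. Appl.} {\bf 54} (2017), 345--360.

\bibitem[L3]{L3} {\sc J. Lauret}, Distinguished $G_2$-structures on solvmanifolds, {\it Fields Institute Communications} {\bf 84} (2020), arXiv:1810.08099.

\bibitem[LN1]{LN1} {\sc J. Lauret, M. Nicolini}, Extremally Ricci pinched $G_2$-structures on Lie groups, {\it Comm. Anal. Geom.}, arXiv:1902.06375.

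\bibitem[LN2]{LN2} {\sc J. Lauret, M. Nicolini}, The classification of ERP $G_2$-structures on Lie groups, arXiv (2019).

\bibitem[LW]{LW} {\sc J. Lotay, Y. Wei}, Laplacian flow for closed $G_2$ structures: Shi-type estimates, uniqueness and compactness, {\it Geom. Funct. Anal.} {\bf 27} (2017), 165--233.

\bibitem[P]{P} {\sc A. Payne}, Closed $G_2$-structures with negative Ricci curvature, arXiv.

\end{thebibliography}

\end{document}
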